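# The Exact Cost of Call-by-Need Relative to Neededness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kesner, Ríos and Viso proved that call-by-need and weak-head needed reduction terminate on the same λ-terms. We determine how far apart their lengths can be. If the shortest weak-head needed reduction of a term with explicit substitutions has $n$ β-steps, then call-by-need performs between $n$ and $g(n)$ β-steps, for an explicit function $g(n)=\Theta(3^{n/3})$. The upper bound is attained for every $n$. The proof combines non-idempotent intersection types with an averaging argument.

## 1 Introduction

A redex is *needed* when no reduction to normal form can avoid it [8], and *weak-head needed* when no reduction to weak-head normal form can. These notions describe the work that a computation has to do, but they are undecidable. Lazy languages use *call-by-need* instead, which evaluates an argument on first demand and stores the result.

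Kesner, Ríos and Viso [14] connected the two notions. Using the intersection type system $\mathcal V$ of [13], they established, for every λ-term $t$,

$$t\in\mathcal{WN}_{\tt whnd}\iff t\text{ is typable in }\mathcal V\iff t\in\mathcal{WN}_{\tt name}\iff t\in\mathcal{WN}_{\tt need}.$$

Their main theorem follows: weak-head needed reduction and call-by-need induce the same observational equivalence.

That theorem does not compare costs, and the costs do differ. A weak-head needed reduction may simplify the body of a function once, whereas call-by-need repeats the work at every call. For example, let $I=\lambda y.y$, and write $[f\backslash u]$ for a let-binding, or explicit substitution. Call-by-need evaluates $(f(fI))[f\backslash\lambda z.Iz]$ in four β-steps. Three suffice if the needed redex $Iz$ is contracted first.

We determine the largest possible difference. Let $\mathsf{need}(t)$ be the number of β-steps of call-by-need, and $\mathsf{whnd}(t)$ the least number of β-steps of a weak-head needed reduction. Both are counted in the calculus with explicit substitutions, so both sides may share work. Put $g(0)=0$ and

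$$g(n)=\max\{\,k_1+k_1k_2+\dots+k_1k_2\cdots k_r \mid k_i\ge1,\ k_1+\dots+k_r=n\,\}.$$

Our main result (Thm. 7) is that every term, open or closed, satisfies

$$\boxed{\ \mathsf{whnd}(t)\ \le\ \mathsf{need}(t)\ \le\ g(\mathsf{whnd}(t)),\ }$$

and that for every $n$ some closed term has $\mathsf{whnd}(t)=n$ and $\mathsf{need}(t)=g(n)$. The size of $t$ plays no role. The route through call-by-name cannot give this bound, since call-by-name may take $2^n-1$ steps (Rem. 1).

Our second group of results concerns ordinary β-reduction of λ-terms, which has no sharing. The function $g$ is again the exact worst case when one counts the contractions of *created* redexes (Thm. 5). When all steps are counted, we place the base of the exponential between $10^{1/8}\approx1.333$ and $\sqrt2\approx1.414$ (Thm. 6). We do not determine this last base.

The closest quantitative results are the following. Accattoli, Guerrieri and Leberle [3] measure closed call-by-need evaluation exactly by types. Balabonski [5] proves that call-by-need matches the shortest reduction of the *weak* λ-calculus; the reductions considered here may contract any redex under an abstraction. Moran and Sands [15] show that transformations in call-by-need calculi give at most a constant speed-up. Thm. 3 gives the optimal constant, in our calculus, as a function of the number of β-steps in the transformation. Exponential gaps between evaluation mechanisms appear in [10, 4], and Xi [16] gives size-dependent bounds for standardisation.

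*Structure of the paper:* Sec. 2 recalls the calculi, and Sec. 3 defines neededness in the presence of sharing. Sec. 4 presents a type system, which Sec. 5 uses to count function calls. Sec. 6 proves the upper bound and its optimality. Sec. 7 treats reduction without sharing. Sec. 8 derives the quantitative form of observational equivalence.

## 2 Preliminaries

This section fixes the syntax, the unrestricted reduction relation and the call-by-need strategy.

### 2.1 The Lambda-Calculus with Explicit Substitutions

We use the following grammar:

$$\begin{array}{rrcl}
\textbf{(Terms)}&t,u&::=&x\mid t\,u\mid\lambda x.t\mid t[x\backslash u]\\
\textbf{(Values)}&v&::=&\lambda x.t\\
\textbf{(List contexts)}&\mathtt L&::=&\Box\mid\mathtt L[x\backslash t]\\
\textbf{(Need contexts)}&\mathtt N&::=&\Box\mid\mathtt N\,t\mid\mathtt N[x\backslash t]\mid\mathtt N\langle\!\langle x\rangle\!\rangle[x\backslash\mathtt N']
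\end{array}$$

The **closure** $t[x\backslash u]$ binds $x$ in $t$. We call $u$ the **argument** of both $t\,u$ and $t[x\backslash u]$. A **λ-term** is a term without closures. Arbitrary one-hole contexts are written $\mathtt C$. Plugging is written $\mathtt C\langle t\rangle$, or $\mathtt C\langle\!\langle t\rangle\!\rangle$ when no free variable of $t$ is captured.

**Reduction** $\to$ is the closure under all contexts of four rules, with bound variables renamed to avoid capture:

$$\begin{array}{rcl@{\qquad}rcl}
\mathtt L\langle\lambda x.b\rangle\,u&\mapsto_{\tt dB}&\mathtt L\langle b[x\backslash u]\rangle&
t[x\backslash u]&\mapsto_{\tt gc}&t\quad(x\notin\mathtt{fv}(t))\\
\mathtt C\langle\!\langle x\rangle\!\rangle[x\backslash u]&\mapsto_{\tt ls}&\mathtt C\langle\!\langle u\rangle\!\rangle[x\backslash u]&
t[x\backslash u[y\backslash s]]&\mapsto_{\tt as}&t[x\backslash u][y\backslash s]
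\end{array}$$

The first three of $\tt dB$, $\tt ls$, $\tt gc$, $\tt as$ form the linear substitution calculus [2]. By a **redex** we mean a $\tt dB$-redex, and its **anchor** is the abstraction $\lambda x.b$. For a reduction $\rho:t\twoheadrightarrow t'$, we write $|\rho|$ for its number of $\tt dB$-steps. An ordinary β-step between λ-terms is one $\tt dB$-step followed by $\tt ls$-steps and a $\tt gc$-step.

### 2.2 Call-by-Need

The relation $\to_{\tt need}$ of [1, 14] is the closure under need contexts of $\mapsto_{\tt dB}$ and

$$\mathtt N\langle\!\langle x\rangle\!\rangle[x\backslash\mathtt L\langle v\rangle]\ \mapsto_{\tt lsv}\ \mathtt L\langle\mathtt N\langle\!\langle v\rangle\!\rangle[x\backslash v]\rangle .$$

An $\tt lsv$-step consists of $\tt as$-steps followed by one $\tt ls$-step that copies a value. Need contexts are closed under composition.

By induction on terms, a $\tt need$-normal form is either an **answer** $\mathtt L\langle v\rangle$ or a term $\mathtt N\langle\!\langle x\rangle\!\rangle$. We write $\mathcal{WN}_{\tt need}$ for the set of terms that $\tt need$-reduce to a $\tt need$-normal form.

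## 3 Neededness with Sharing

To define neededness we must trace redexes and specify the results of computations.

### 3.1 Descendants and Residuals

A **site** of $t$ is an occurrence of an abstraction in $t$, or the extra symbol $\top$, which stands for the top level. The **host** of an occurrence is the innermost abstraction strictly above it, or $\top$ if there is none.

Label each abstraction of $t$ by its occurrence, and let a reduction $t\twoheadrightarrow t'$ carry the labels along. The sites of $t'$ labelled $\ell$ are the **descendants** of $\ell$, and $\top$ is its own descendant. Every site of $t'$ has exactly one ancestor. A descendant of the anchor of a redex is again the anchor of a redex, called a **residual** of the first.

In a $\tt dB$-step the anchor has no descendant. Every other site has exactly one, with which we identify it.

For a function $f$ from the sites of $t'$ to $\mathbb N$, we define its **pullback** to $t$ by

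$$f^\uparrow(\ell)=\sum_{\ell'\text{ descendant of }\ell}f(\ell').$$

### 3.2 Normal Forms and Needed Reduction

The **unfolding** $t{\downarrow}$ is the λ-term obtained by carrying out all explicit substitutions. It is reached from $t$ by $\tt ls$- and $\tt gc$-steps. We call $t$ a **weak-head normal form** (whnf) if $t{\downarrow}$ is an abstraction or has the form $x\,s_1\dots s_q$. Answers are whnfs, and so are the terms $\mathtt N\langle\!\langle x\rangle\!\rangle$, by induction on $\mathtt N$.

A redex of $t$ is **weak-head needed** if every reduction from $t$ to a whnf contracts one of its residuals. A reduction is weak-head needed if all its $\tt dB$-steps contract such redexes. We let $\mathsf{whnd}(t)$ be the least $|\rho|$ over the weak-head needed reductions $\rho$ from $t$ to a whnf, or $\infty$ if there is none.

The definition in [14] concerns λ-terms and quantifies only over β-reductions. Since these are particular reductions, a redex of a λ-term that is weak-head needed here is also weak-head needed there.

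## 4 The Type System $\mathcal H$

We use non-idempotent intersection types [11, 9], in a system that combines two existing ones. As in $\mathcal V$ [13], an argument may be typed several times. As in the call-by-need system of [3], one typing of an argument may serve several uses.

**Types** are $\sigma::=\mathtt a\mid\mathcal M\to\mathcal N$, where $\mathcal M$ and $\mathcal N$ are finite multisets of types. The letter $\mathcal N$ always denotes a *non-empty* multiset. A typing context maps variables to multisets, almost all empty. We write $+$ for multiset union and for its pointwise extension to contexts. The rules, in which the index set $J$ may be empty, are:

$$\frac{}{x:\mathcal N\vdash x:\mathcal N}\,(\mathtt{ax})\qquad
\frac{(\Gamma_j\vdash t:\mathcal N_j)_{j\in J}}{\sum_j\Gamma_j{\setminus}x\vdash\lambda x.t:\{\!\!\{\Gamma_j(x)\to\mathcal N_j\}\!\!\}_{j\in J}+\{\!\!\{\mathtt a,\dots,\mathtt a\}\!\!\}}\,(\mathtt{abs})$$

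$$\frac{\Gamma\vdash t:\{\!\!\{(\sum_j\mathcal N_j)\to\mathcal N\}\!\!\}\qquad(\Delta_j\vdash u:\mathcal N_j)_{j\in J}}{\Gamma+\sum_j\Delta_j\vdash t\,u:\mathcal N}\,(\mathtt{app})$$

$$\frac{\Gamma\vdash t:\mathcal N\qquad(\Delta_j\vdash u:\mathcal N_j)_{j\in J}\qquad\Gamma(x)=\sum_j\mathcal N_j}{\Gamma{\setminus}x+\sum_j\Delta_j\vdash t[x\backslash u]:\mathcal N}\,(\mathtt{es})$$

Rule $(\mathtt{abs})$ allows any number of copies of $\mathtt a$, provided the resulting multiset is non-empty. In every derivation of $\Gamma\vdash t:\mathcal N$, the multiset $\Gamma(x)$ is the sum of the types of the axioms for free occurrences of $x$.

An occurrence is **typed $q$ times** in a derivation $\Phi$ if it is the subject of $q$ judgements. For an abstraction $\ell$, its number of **calls** $\Phi(\ell)$ is the number of times its body is typed. We put $\Phi(\top)=1$. The function premise of $(\mathtt{app})$ has a single arrow type, so the anchor of a redex has as many calls as the redex has typings.

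A derivation is **shared** if $|J|\le1$ in all its $(\mathtt{app})$ and $(\mathtt{es})$ rules.

**Lemma 1.**

1. *Derivations of $\Gamma_j\vdash v:\mathcal N_j$ $(1\le j\le q,\ q\ge1)$ can be merged into one of $\sum_j\Gamma_j\vdash v:\sum_j\mathcal N_j$. Every derivation of $v$ with the latter type splits in this way.*
2. *In every derivation of $\mathtt N\langle s\rangle$, the occurrence at the hole is typed at least once.*
3. *In a shared derivation $\Phi$, an occurrence with host $h$ is typed at most $\Phi(h)$ times.*
4. *Every answer has a shared derivation in which no abstraction is called. A term $\mathtt N\langle\!\langle x\rangle\!\rangle$ has such a derivation with any prescribed type, and with a context whose domain is $\{x\}$.*

*Proof.* (1) Regroup the premises and the copies of $\mathtt a$ in the final $(\mathtt{abs})$ rules.

(2) By induction on $\mathtt N$. In the case $\mathtt N_1\langle\!\langle x\rangle\!\rangle[x\backslash\mathtt N_2]$, the displayed $x$ is typed by the induction hypothesis. Hence $\Gamma(x)$ and $J$ are non-empty, and the hypothesis applies to $\mathtt N_2$. The other cases are immediate.

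(3) The body of $h$, or the whole term if $h=\top$, is typed $\Phi(h)$ times. In a shared derivation, an immediate subterm of an application or closure is typed no more often than its parent.

(4) For an answer, give the value the type $\{\!\!\{\mathtt a\}\!\!\}$ and leave all arguments untyped. For $\mathtt N\langle\!\langle x\rangle\!\rangle$ with prescribed type $\mathcal N$, use induction on $\mathtt N$.

- For $\Box$, use an axiom.
- For $\mathtt N_1\,t$, prescribe $\{\!\!\{\emptyset\to\mathcal N\}\!\!\}$ for $\mathtt N_1\langle\!\langle x\rangle\!\rangle$.
- For $\mathtt N_1[y\backslash t]$, leave $t$ untyped.
- For $\mathtt N_1\langle\!\langle y\rangle\!\rangle[y\backslash\mathtt N_2]$, first type $\mathtt N_1\langle\!\langle y\rangle\!\rangle$. Then prescribe the resulting type of $y$ for $\mathtt N_2\langle\!\langle x\rangle\!\rangle$. ∎

In the next two proofs we treat steps at the root. For a step inside a context, the transformation is applied to every subderivation at the rewritten occurrence.

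**Lemma 2 (Subject Reduction).** *Let $t\to t'$ be a $\tt dB$-step, an $\tt as$-step, or an $\tt ls$-step copying a value. Every derivation $\Phi$ of $t$ yields a derivation $\Phi'$ of $t'$, with the same context and type, such that*

$$\Phi(\ell)=\Phi'^{\uparrow}(\ell)\quad\text{for every site $\ell$ other than the contracted anchor.}\tag{1}$$

*The $\tt dB$- and $\tt as$-steps preserve the number of axioms. The $\tt ls$-step lowers it by the number of typings of the replaced occurrence.*

*Proof.*

- $\tt dB$. In a derivation of $\mathtt L\langle\lambda x.b\rangle u$, the anchor has one arrow type and hence one premise. Combine this premise with the derivations of $u$ by $(\mathtt{es})$, and reapply the $(\mathtt{es})$ rules of $\mathtt L$.
- $\tt as$. Collect the derivations of $s$ from all the derivations of $u[y\backslash s]$, and attach them to the outer $(\mathtt{es})$ rule of $t[x\backslash u][y\backslash s]$.
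- $\tt ls$. By Lem. 1(1), regroup the derivations of the value into one derivation for each axiom on $x$. Replace each axiom at the hole by its derivation, and leave the others at the $(\mathtt{es})$ rule.

No call is added or removed, except those of the anchor. The only axioms removed are those replaced in the last case. ∎

**Lemma 3 (Subject Expansion).** *Let $t\to t'$ be any step and $\Phi'$ a shared derivation of $t'$. Then $t$ has a derivation $\Phi$, with the same context and type, satisfying (1). For a $\tt dB$-step, the anchor has as many calls in $\Phi$ as the contractum has typings in $\Phi'$. Moreover, $\Phi$ is shared unless the step is an $\tt ls$-step copying a non-value.*

*Proof.*

- $\tt dB$. Reverse the construction of Lem. 2.
- $\tt gc$. Add an $(\mathtt{es})$ rule with $J=\emptyset$.
- $\tt as`. In $t[x\backslash u][y\backslash s]$ we have $y\notin\mathtt{fv}(t)$. If $u$ is untyped, so is $s$. Otherwise $u$ is typed once, and the derivation of $s$, if any, can be attached to that of $u$.
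- $\tt ls$. Replace each subderivation of $\Delta\vdash u:\mathcal N$ at the hole by the axiom $x:\mathcal N\vdash x:\mathcal N$, and make it a premise of the $(\mathtt{es})$ rule binding $x$. The rules in between remain valid, because $\mathtt C$ binds neither $x$ nor a free variable of $u$. If $u$ is a value, merge the argument premises by Lem. 1(1). ∎

## 5 Weak-Head Neededness and Calls

This section shows that call-by-need calls each function as seldom as any derivation does. We then compare these numbers of calls across an arbitrary reduction step.

### 5.1 Least Derivations

Let $\sigma$ be a $\tt need$-reduction from $t$ to normal form. Let $c_\sigma(\ell)$ count the $\tt dB$-steps of $\sigma$ whose anchor descends from the abstraction $\ell$, and put $c_\sigma(\top)=1$.

**Theorem 1.** *A term $t$ is typable iff $t\in\mathcal{WN}_{\tt need}$. In that case every $\tt need$-reduction from $t$ is finite, and for every $\sigma$ as above:*

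1. *$c_\sigma\le\Phi$ pointwise, for every derivation $\Phi$ of $t$;*
2. *$c_\sigma=\Phi$ for some shared derivation $\Phi$ of $t$.*

*Proof.* Let $\Phi$ type $t$, and apply Lem. 2 along a $\tt need$-reduction. By Lem. 1(2), each $\tt dB$-step removes at least one call of its anchor. Each $\tt lsv$-step preserves the calls and removes an axiom. This gives termination, and (1) gives item 1 by induction on $\sigma$.

Conversely, given $\sigma$, type its last term by Lem. 1(4) and expand along $\sigma$ by Lem. 3. The derivations remain shared, since only values are copied. The hole of a need context has host $\top$, so by Lem. 1(2, 3) each contractum is typed exactly once. Each $\tt dB$-expansion therefore adds exactly one call of its anchor. This gives typability and item 2. ∎

Hence $c_\sigma$ does not depend on $\sigma$, and we write it $c_t$. A derivation as in item 2 is called **least**. The number of $\tt dB$-steps of call-by-need is

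$$\mathsf{need}(t)=\sum_{\ell\ne\top}c_t(\ell).$$

We put $\mathsf{need}(t)=\infty$ outside $\mathcal{WN}_{\tt need}$.

**Lemma 4.** *Let $t\to t'$ with $t'\in\mathcal{WN}_{\tt need}$. Then $t\in\mathcal{WN}_{\tt need}$, and:*

1. *if the step is not a $\tt dB$-step, then $c_t\le c_{t'}^\uparrow$;*
2. *if it contracts a redex with anchor $a$ and host $h$, then $c_t(a)\le c_{t'}(h)$, and $c_t(\ell)=c_{t'}(\ell)$ for $\ell\ne a$.*

*Proof.* Expand a least derivation of $t'$ by Lem. 3. Thm. 1 gives all the upper bounds on $c_t$, using Lem. 1(3) for the anchor. For the reverse inequality in item 2, apply Lem. 2 to a least derivation of $t$. ∎

In particular, *$\mathsf{need}(t)=0$ for every whnf $t$*, since $t$ reaches the $\tt need$-normal form $t{\downarrow}$ without $\tt dB$-steps.

### 5.2 Prices

A **pricing** $m$ assigns a natural number to each site of $t$. The **cost** of $(t,m)$ is $\sum_\ell m(\ell)\,c_t(\ell)$.

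A step $t\to t'$ **transports** $m$ to a pricing $m'$ of $t'$, as follows. Each site inherits the price of its ancestor. In a $\tt dB$-step, the price of the anchor is also added to that of its host. Lem. 4 immediately gives:

**Corollary 1.** *If $t\twoheadrightarrow t'\in\mathcal{WN}_{\tt need}$ transports $m$ to $m'$, then the cost of $(t,m)$ is at most that of $(t',m')$. If $t'$ is a whnf, the latter is $m'(\top)$.*

This identifies the weak-head needed redexes. The last assertion below was anticipated in the conclusion of [14]; see [7] for a related result on strong call-by-need.

**Theorem 2.** *Let $t\in\mathcal{WN}_{\tt need}$. A redex of $t$ with anchor $a$ is weak-head needed iff $c_t(a)>0$. In particular, every $\tt need$-reduction from $t$ is weak-head needed.*

*Proof.* If $c_t(a)=0$, then call-by-need reaches a whnf without contracting a residual of the redex.

Conversely, suppose some reduction to a whnf contracts no residual. Give $a$ price $1$ and all other sites price $0$. By induction along the reduction, only descendants of $a$ have a non-zero price. Thus $m'(\top)=0$, and Cor. 1 gives $c_t(a)=0$. ∎

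## 6 The Worst Case of Call-by-Need

By Cor. 1, it remains to bound the growth of prices. A $\tt dB$-step at most doubles the largest price, which gives the bound $2^n$. To obtain the exact bound, we keep track of which sites are already placed so that one can receive the price of another.

### 6.1 Plans

The **graph** of a term has its occurrences and $\top$ as vertices. There are edges:

- from $\top$ to the root;
- from each occurrence to its immediate subterms;
- from each variable occurrence bound by a closure to the argument of that closure.

Order the occurrences in prefix order, with arguments last. Every edge goes forward in this order, so a path never returns to a subterm it has left. A path can enter a subterm only at its root.

A **chain** is a sequence of sites that appear in that order, not necessarily consecutively, on a path from $\top$. A **plan** is a word of sites and positive integers in which the sites form a chain and any two sites are separated by at least one integer.

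The **budget** of a word $\pi$ is the sum of its integers, and $K_\pi$ is their product. Its **value** under a pricing $m$ is

$$\mathsf{val}(\pi)=\sum_{\ell\text{ in }\pi}m(\ell)\cdot(\text{product of the integers to the left of }\ell).$$

Thus $\mathsf{val}(\alpha\beta)=\mathsf{val}(\alpha)+K_\alpha\mathsf{val}(\beta)$. For instance, the plan $h\,3\,\ell$ has value $m(h)+3m(\ell)$. This is the price that $h$ would reach if three copies of $\ell$ were consumed in its body.

The next lemma replaces a plan by the better of two others, in the manner of Zykov symmetrisation in extremal graph theory.

**Lemma 5.** *Let $t\to t'$ transport $m$ to $m'$. For every plan $\pi$ of $(t',m')$, there is a plan of $(t,m)$ with at least the same value. Its budget exceeds that of $\pi$ by at most $1$ for a $\tt dB$-step, and does not exceed it for any other step.*

*Proof.* For a step other than $\tt dB$, the ancestors of a chain form a chain.

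- For $\tt ls$, a path entering the new copy of $u$ corresponds to a path through the replaced variable into the original $u$.
- For $\tt gc$, insert the erased closure into the path where necessary.
- For $\tt as$, only the visits to the two closure vertices change.

Replacing each site of $\pi$ by its ancestor therefore gives the required plan.

Now consider a step contracting $\mathtt L\langle\lambda x.b\rangle u$, with anchor $a$ and host $h$. Let $e$ be the occurrence of $b[x\backslash u]$ in $t'$. Fix a path $P$ of $t'$ carrying the sites of $\pi$. We choose a prefix $\alpha$ and a suffix $\gamma$ of $\pi$.

- *$P$ visits $e$.* Let $\alpha$ be the shortest prefix containing all the sites of $\pi$ met before $e$. Let $\gamma$ begin with the first site of $\pi$ met at or after the root of $u$. It is empty if $P$ avoids $u$ or there is no such site. If $h$ occurs in $\pi$, it occurs in $\alpha$.
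- *$P$ avoids $e$.* Then it avoids $b$ and $u$, and corresponds to a path of $t$. If $h$ does not occur in $\pi$, then $\pi$ itself is the required plan. Otherwise, let $\alpha$ end with $h$, and let $\gamma$ begin with the next site, or be empty if there is none.

If $\gamma=\pi$, then again $\pi$ itself is the required plan. Otherwise, a non-empty $\gamma$ is preceded by an integer $k$, and we write

$$\pi=\alpha\,\beta\,k\,\gamma .$$

If $\gamma$ is empty, we write $\pi=\alpha\beta$ and put $k=0$. We claim that, in $t$:

(i) the sites of $\alpha$, then $a$, then the sites of $\beta$ form a chain;

(ii) the sites of $\alpha$, then those of $\gamma$, form a chain.

In the first case, follow $P$ to the root of the redex. For (i), descend to $a$, and follow the part of $P$ that comes after $e$ and before any entry into $u$. For (ii), go directly to $u$ and follow the rest of $P$. In the second case $\beta$ has no sites, $a$ lies below $h$, and $P$ witnesses (ii). This proves the claim.

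Put $p=m(a)$ if $h$ occurs in $\pi$, and $p=0$ otherwise. From now on $\mathsf{val}$ refers to $m$. The product of the integers before $h$ is at most $K_\alpha$, so the value of $\pi$ under $m'$ is at most

$$X=\mathsf{val}(\alpha)+K_\alpha\bigl(p+\mathsf{val}(\beta)+kK_\beta\,\mathsf{val}(\gamma)\bigr).$$

Let $\bar\beta$ be $\beta$ with its sites erased, and define

$$\pi_1=\alpha\,(k{+}1)\,a\,\beta,\qquad\pi_2=\alpha\,\bar\beta\,(k{+}1)\,\gamma,$$

where $a$ is omitted if $h$ does not occur in $\pi$. When $a$ is present, $\alpha$ ends with a site, so $\beta$ does not begin with one. By (i) and (ii), both words are plans of $t$. Each has budget at most one more than $\pi$. Finally,

$$\mathsf{val}(\pi_1)=\mathsf{val}(\alpha)+(k+1)K_\alpha\bigl(p+\mathsf{val}(\beta)\bigr),$$
$$\mathsf{val}(\pi_2)=\mathsf{val}(\alpha)+(k+1)K_\alpha K_\beta\,\mathsf{val}(\gamma).$$

Hence $X=\frac1{k+1}\mathsf{val}(\pi_1)+\frac k{k+1}\mathsf{val}(\pi_2)$, and one of the two plans has value at least $X$. ∎

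The resulting bound holds for all reductions, needed or not, and they do not have to end in a whnf.

**Theorem 3.** *Let $\rho:t\twoheadrightarrow t'$ with $|\rho|=n$ and $t'\in\mathcal{WN}_{\tt need}$. Then*

$$1+\mathsf{need}(t)\ \le\ (1+g(n))\,(1+\mathsf{need}(t')).$$

*In particular, $\mathsf{need}(t)\le g(n)$ if $t'$ is a whnf.*

*Proof.* Give every site of $t$ price $1$, so that the cost is $1+\mathsf{need}(t)$. Let $m'$ be the transported pricing.

Every site $\ell$ of $t'$ is, on its own, a plan of budget $0$. By Lem. 5, $m'(\ell)$ is at most the value of some plan of $t$ with budget at most $n$. Let $k_1,\dots,k_r$ be the integers of that plan. Since its sites are separated by integers, its value is at most

$$1+k_1+k_1k_2+\dots+k_1\cdots k_r\ \le\ 1+g(n).$$

Here we use that $g$ is strictly increasing, as one sees by appending a part $1$. The cost of $(t',m')$ is therefore at most $(1+g(n))(1+\mathsf{need}(t'))$, and Cor. 1 concludes. ∎

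### 6.2 The Bound is Attained

Write $w^ks$ for $w(w(\cdots(w\,s)))$ with $k$ copies of $w$. For $r\ge1$, positive integers $k_1,\dots,k_r$ and $j\ge0$, define the closed term

$$T(k_1,\dots,k_r;j)=(f_1^{k_1}I)[f_1\backslash F_1]\cdots[f_r\backslash F_r],$$

where $F_i=\lambda z.f_{i+1}^{k_{i+1}}z$ for $i<r$, and $F_r=\lambda z.I^jz$.

**Lemma 6.** *Every derivation $\Phi$ of this term satisfies $\Phi(F_i)\ge k_1\cdots k_i$ for $1\le i\le r$.*

*Proof.* Call an arrow type *diagonal* if it has the form $\mathcal N\to\mathcal N$. All arrow types of $I$ are diagonal.

Consider a derivation of $w^ks:\mathcal N$ in which all arrow types given to $w$ are diagonal. Then each of the $k$ copies of $w$ is given an arrow type, and the types given to $s$ sum to $\mathcal N$. Indeed, the outer $w$ has type $\{\!\!\{\mathcal N\to\mathcal N\}\!\!\}$. Its argument is therefore typed at least once, with types summing to $\mathcal N$, and induction on $k$ applies.

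By rule $(\mathtt{es})$, the arrow types in the axioms for $f_i$ are exactly those of $F_i$, counted with multiplicity. There are $\Phi(F_i)$ of them. By downward induction on $i$, the previous paragraph shows that they are all diagonal. It then also shows that $\Phi(F_1)\ge k_1$ and $\Phi(F_{i+1})\ge k_{i+1}\Phi(F_i)$. ∎

**Theorem 4.** *For every $n$ there is a closed term $t$ with $\mathsf{whnd}(t)=n$ and $\mathsf{need}(t)=g(n)$.*

*Proof.* For $n=0$, take $I$. Otherwise choose $k_1,\dots,k_r$ attaining $g(n)$, and let $t=T(k_1,\dots,k_r;0)$.

Substituting $F_r=I$ for $f_r$, by $\tt ls$- and $\tt gc$-steps, gives $T(k_1,\dots,k_{r-1};k_r)$. Contracting the body of $F_{r-1}$, by one β-step at a time, gives $T(k_1,\dots,k_{r-1};0)$ after $k_r$ steps. Continuing in this way we reach $I^{k_1}I$, and then $I$ by $k_1$ steps at the root. This reduction has $n$ $\tt dB$-steps.

Each contracted redex is either the whole term or the body of an abstraction that is called, by Lem. 6. It is therefore typed in a least derivation, and weak-head needed by Thm. 2. Hence $\mathsf{whnd}(t)\le n$.

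Lem. 6 and Thm. 1 give $\mathsf{need}(t)\ge g(n)$. Thm. 3 gives $\mathsf{need}(t)\le g(\mathsf{whnd}(t))$. Both equalities follow, since $g$ is strictly increasing. ∎

**Lemma 7.** *The values $g(0),\dots,g(9)$ are $0,1,2,4,6,10,15,22,33,48$. For $q\ge0$,*

$$g(3q+5)=\frac{23\cdot3^q-3}2,\qquad g(3q+6)=\frac{33\cdot3^q-3}2,\qquad g(3q+7)=\frac{47\cdot3^q-3}2 .$$

*Proof.* We have $g(n)=\max_{1\le k\le n}k\,(1+g(n-k))$. Replacing a part $k\ge4$ by the two parts $2,k-2$ increases the sum, so only $k\le3$ matters. With $H=g+\frac32$ and $n\ge3$, this reads

$$H(n)=\max\{H(n-1)+1,\ 2H(n-2)+\tfrac12,\ 3H(n-3)\}.$$

This gives the listed values, and $H(n)=3H(n-3)$ for $n=8,9$. For $n\ge10$, induction shows that the first two candidates for $H(n)$ are at most three times the corresponding candidates for $H(n-3)$. Thus $H(n)=3H(n-3)$ for all $n\ge8$. ∎

*Remark 1.* The term $x_n[x_n\backslash x_{n-1}x_{n-1}]\cdots[x_1\backslash x_0x_0][x_0\backslash I]$ takes $n$ $\tt dB$-steps by need. Its unfolding is a complete binary tree of identities, on which call-by-name takes $2^n-1$ steps. So Thm. 3 has no call-by-name counterpart with the same function $g$.

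## 7 Reduction without Sharing

We now return to λ-terms and ordinary β-reduction. In this section, a weak-head needed β-reduction is meant in the sense of [14].

A redex contracted along a reduction is **created** if it is not a residual of a redex of the initial term. The other steps could, on their own, only carry out a finite development.

**Theorem 5.** *If a β-reduction from a λ-term $t$ to a whnf contracts $n$ created redexes, then call-by-need from $t$ contracts at most $g(n)$ created redexes. For every $n$, equality holds for some closed λ-term and some weak-head needed β-reduction.*

*Proof.* Mark the redexes of $t$ and their residuals. For a marked λ-term $s$, let $s^\circ$ be obtained by replacing each marked $(\lambda x.b)u$ by $b[x\backslash u]$. This translation commutes with substitution. Hence a marked β-step becomes a sequence of $\tt ls$- and $\tt gc$-steps, and an unmarked one becomes a single $\tt dB$-step followed by such steps. The translation of a whnf is a whnf. Thus $\mathsf{need}(t^\circ)\le g(n)$ by Thm. 3.

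The term $s^\circ$ is reached from $s$ by $\tt dB$-steps on the marked redexes. By Lem. 4(2), $c_s$ and $c_{s^\circ}$ agree on the remaining sites. So call-by-need from $t$ contracts exactly $\mathsf{need}(t^\circ)$ created redexes.

For equality, take the term of Thm. 4 and write each closure as a redex. These are the only redexes of the resulting λ-term. The reduction of Thm. 4 is then the translation of a β-reduction with $n$ created redexes. Its marked steps are at the root, hence weak-head needed. Its unmarked steps are weak-head needed by Thm. 2, since $c_s$ and $c_{s^\circ}$ agree. ∎

When all β-steps are counted, the gap has a strictly smaller base than $3^{1/3}\approx1.442$. Item 1 below is an analogue, for this calculus and for open terms, of results in [5, 12].

**Theorem 6.**

1. *Every λ-term $t\in\mathcal{WN}_{\tt need}$ has a weak-head needed β-reduction to a whnf of length exactly $\mathsf{need}(t)$.*
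2. *If a λ-term $t$ reaches a whnf in $n$ β-steps, then $1+\mathsf{need}(t)\le\frac32\,2^{n/2}$.*
3. *For every $r$, some open λ-term $t$ with $\mathsf{need}(t)\ge10^r$ reaches a whnf in $8r+1$ weak-head needed β-steps.*

*Proof.* **(1)** Let $t$ not be a whnf, and fix a least derivation. Start at the weak-head redex of $t$. As long as the argument of the current redex is typed and is not a whnf, move to the weak-head redex of that argument. We reach a typed redex $(\lambda x.b)u$ with host $\top$, where $u$ is untyped or a whnf. It is weak-head needed by Thm. 2. Let $t'$ be its β-reduct.

Replace each axiom for $x$ in the derivation of $b$ by a derivation of $u$ with the same type.

- If $u$ is untyped, there are no such axioms.
- If $u$ is a value, split its derivation by Lem. 1(1).
- Otherwise $u=y\,s_1\dots s_q$, and Lem. 1(4) gives derivations without calls. This changes the contexts only at free variables of $t$, since the redex is under no binder.

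We obtain a derivation of $t'$ with fewer calls, so $\mathsf{need}(t')\le\mathsf{need}(t)-1$. Since the host is $\top$, Lem. 4 gives the reverse inequality. Induction on $\mathsf{need}(t)$ concludes.

**(2)** Number the reduction backwards as $t=t_n\to_\beta\dots\to_\beta t_0$. Let $a_i$ and $h_i$ be the anchor and the host of the redex contracted in $t_i$. Define weights $w_i$ on the sites of $t_i$ as follows. Put $w_0=c_{t_0}$, which is $1$ on $\top$ and $0$ elsewhere. Put $w_i=w_{i-1}^\uparrow$ outside $a_i$, and

$$w_i(a_i)=w_i(h_i)=:k_i .$$

By Lem. 4, $c_{t_i}\le w_i$. The total weights satisfy $W_0=1$ and $W_i=W_{i-1}+k_i$. Since $h_i$ has exactly one descendant, $k_i$ is a value of $w_{i-1}$. We prove $W_n\le\frac32 2^{n/2}$ by induction on $n$, the case $n=0$ being clear.

Let $M$ be the largest value of $w_0,\dots,w_{n-1}$. If $M=1$, then $W_n\le n+1\le\frac32 2^{n/2}$.

Otherwise, let $j$ be least such that $w_j(\ell)=M$ for some $\ell$. Then $2\le j<n$. By minimality, $\ell$ has several descendants in $t_{j-1}$, so it lies in the argument of the contracted redex. These descendants have total weight $M$, and none is nested in another. They do not include the descendant of $h_j$. They also miss at least one of the two nested sites $h_{j-1}$ and $a_{j-1}$. Therefore

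$$M\le W_{j-1}-k_j\qquad\text{and}\qquad M\le W_{j-1}-k_{j-1}=W_{j-2}.$$

Put $d=n-j-1\ge0$. Using the first inequality once and the second $d$ times,

$$W_n\le W_{j-1}+k_j+(d+1)M\le2W_{j-1}+d\,W_{j-2}\le\tfrac32\,2^{(j+1)/2}\Bigl(1+\frac d{2\sqrt2}\Bigr).$$

Since $\frac1{2\sqrt2}\le\sqrt2-1$, the last factor is at most $2^{d/2}$, as required.

**(3)** Define

$$A=x(xx),\qquad U=\lambda z.f(f(f(zA))),\qquad D_0=\lambda x.A,\qquad D_{r+1}=\lambda x.(\lambda f.fU)D_r,$$

and let $t=D_r\,y$. Below, dots stand for lists of arguments whose contents do not matter.

*The short reduction.* We show that $D_r$ reduces in $8r$ steps to a closed term of the form $D=\lambda x.A\cdots$. Note that $D\,s\to_\beta s\,(s\,s)\cdots$ for every $s$.

In $D_{r+1}$, first reduce $D_r$ to $D$. One more step turns the body into $D\,(\lambda z.D(D(D(zA))))$. Three steps at the head of the body of $\lambda z$ turn this argument into $U'=\lambda z.z\,A\cdots$. Four head steps then give

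$$D\,U'\to_\beta U'(U'U')\cdots\to_\beta U'\,U'\cdots\to_\beta U'A\cdots\to_\beta A\,A\cdots.$$

This has the required form and took $8$ additional steps. Finally, $D\,y$ reaches a whnf in one step.

*Neededness.* By [14, Thm. 1], a redex of a weak-head normalising λ-term is weak-head needed iff weak-head reduction contracts one of its residuals. While some $D_i$ is being simplified, weak-head reduction of the whole term brings its current reduct into head position, applied to an argument. It then contracts a residual of the head redex of the body. When that body is $D\,(\lambda z.s)$, it goes on to apply $\lambda z.s$, and so also contracts a residual of the head redex of $s$. This covers all the steps above except the last, which is at the root.

*The cost by need.* Say that a subterm is *demanded* when it fills the hole of a need context. A demanded variable bound to a value is replaced by that value. In general, the term bound to a demanded variable is demanded.

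We claim that, once $D_r\,s$ is demanded, call-by-need reaches, after at least $10^r$ $\tt dB$-steps, a term in which $x(xx)$ is demanded with $x$ bound to $s$. In particular, $s$ is then demanded. This is clear for $r=0$.

For $r+1$, two steps lead to $(fU)[f\backslash D_r][x\backslash s]$. By three uses of the induction hypothesis, a demanded $U\,s'$ leads, after at least $3\cdot10^r$ steps, to a demanded $zA$ with $z$ bound to $s'$. Evaluation now has four phases.

- After at least $10^r$ steps, $fU$ demands $x'(x'x')$, with $x'$ bound to $U$.
- After at least $3\cdot10^r$ steps, $U(x'x')$ demands $x'x'$.
- After at least $3\cdot10^r$ steps, $U\,x'$ demands $zA$, with $z$ bound to $x'$. Two $\tt lsv$-steps turn $zA$ into $UA$.
- After at least $3\cdot10^r$ steps, $UA$ demands $A$.

The total is at least $10^{r+1}$. This proves the claim, and so $\mathsf{need}(t)\ge10^r$. ∎

## 8 Quantitative Observational Equivalence

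We can now state the main result. Write $t\cong_{\tt need}u$ if, for every context $\mathtt C$, the numbers $\mathsf{need}(\mathtt C\langle t\rangle)$ and $\mathsf{need}(\mathtt C\langle u\rangle)$ are both finite or both infinite. Define $\cong_{\tt whnd}$ in the same way, and put $g(\infty)=\infty$.

**Theorem 7.** *Every term $t$, possibly open and with explicit substitutions, satisfies*

$$\mathsf{whnd}(t)\le\mathsf{need}(t)\le g(\mathsf{whnd}(t)).$$

*For every $n$, each inequality is an equality for some closed term with $\mathsf{whnd}(t)=n$. In particular, $t\cong_{\tt whnd}u$ iff $t\cong_{\tt need}u$, for all terms $t$ and $u$.*

*Proof.* The first inequality follows from Thm. 2, since $\tt need$-normal forms are whnfs. The second is Thm. 3, and it is attained by Thm. 4.

For equality in the first, take $t=I^nI$, so that $\mathsf{need}(t)=n$. In every reduct of $t$, all abstractions are copies of $I$, so every redex has host $\top$. Starting with all prices equal to $1$, each $\tt dB$-step adds exactly $1$ to the price of $\top$. By Cor. 1, every reduction to a whnf has at least $n$ such steps.

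Finally, the two inequalities show that $\mathsf{whnd}$ and $\mathsf{need}$ are finite on the same terms. ∎

The equivalence theorem of [14] is recovered as follows. By Thm. 3 and Thm. 6(1), a λ-term has a weak-head needed β-reduction to a whnf iff it lies in $\mathcal{WN}_{\tt need}$. Contexts with closures observe no more than contexts without them, since writing a closure as a redex preserves and reflects termination (Lem. 2, Lem. 4 and Thm. 1).

## 9 Conclusion

The equivalence between call-by-need and weak-head neededness has an exact quantitative form. A needed reduction with $n$ β-steps can replace at most $g(n)=\Theta(3^{n/3})$ β-steps of call-by-need, and nested iterations of the identity attain this bound. The types show that the cost of a redex can be charged to the function that contains it. The averaging argument determines how fast these charges can accumulate.

Two questions remain. For β-reduction without sharing, with every step counted, Thm. 6 leaves the base between $10^{1/8}$ and $\sqrt2$. Our lower bound there uses open terms, and closed terms may behave differently. It would also be interesting to find the exact analogue of Thm. 7 for strong call-by-need [6, 7], where the size of the normal form has to be taken into account.

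## References

1. B. Accattoli, P. Barenbaum, D. Mazza. Distilling abstract machines. ICFP, 2014.
2. B. Accattoli, E. Bonelli, D. Kesner, C. Lombardi. A nonstandard standardization theorem. POPL, 2014.
3. B. Accattoli, G. Guerrieri, M. Leberle. Types by need. ESOP, 2019. arXiv:1902.05945.
4. B. Accattoli, F. Magliocca, L. Peyrot, C. Sacerdoti Coen. The cost of skeletal call-by-need, smoothly. FSCD, 2025. arXiv:2505.09242.
5. T. Balabonski. Weak optimality, and the meaning of sharing. ICFP, 2013.
6. T. Balabonski, P. Barenbaum, E. Bonelli, D. Kesner. Foundations of strong call by need. *Proc. ACM Program. Lang.* 1 (ICFP), 2017.
7. T. Balabonski, A. Lanco, G. Melquiond. A strong call-by-need calculus. *Logical Methods in Computer Science* 19(1), 2023. arXiv:2111.01485.
8. H. Barendregt, R. Kennaway, J. W. Klop, M. R. Sleep. Needed reduction and spine strategies for the lambda calculus. *Information and Computation* 75, 1987.
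9. D. de Carvalho. Execution time of λ-terms via denotational semantics and intersection types. *Mathematical Structures in Computer Science* 28, 2018.
10. G. S. Frandsen, C. Sturtivant. What is an efficient implementation of the λ-calculus? FPCA, 1991.
11. P. Gardner. Discovering needed reductions using type theory. TACS, 1994.
12. J. Hackett, G. Hutton. Call-by-need is clairvoyant call-by-value. *Proc. ACM Program. Lang.* 3 (ICFP), 2019.
13. D. Kesner. Reasoning about call-by-need by means of types. FoSSaCS, 2016.
14. D. Kesner, A. Ríos, A. Viso. Call-by-need, neededness and all that. FoSSaCS, 2018.
15. A. Moran, D. Sands. Improvement in a lazy context: an operational theory for call-by-need. POPL, 1999.
16. H. Xi. Upper bounds for standardizations and an application. *Journal of Symbolic Logic* 64, 1999.
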